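\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\tilde\rho}
\newcommand{\dX}{{\dot X}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[2D compressible MHD system]{A short proof of global well-posedness for the 2D non-resistive compressible MHD system on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhu proved that small $H^s$ perturbations, $s\ge10$, of a constant magnetic field give global solutions of the viscous, non-resistive compressible MHD system on $\T^2$, with algebraic decay rates. We give a short proof of their theorem. It uses unknowns in which only the transport terms need special treatment, and a single time-dependent algebra norm in place of a hierarchy of weighted energies. The argument works for every integer $s\ge3$, bounds the $H^s$ norm uniformly in time, and removes the arbitrarily small loss from the decay rates.
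\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Result}
We study the compressible magnetohydrodynamic (MHD) equations with viscosity and without resistivity on $\T^2=[-\pi,\pi]^2$. In the normalization of Wu and Zhu \cite{WZ} they read
\begin{equation}\label{mhd}
\begin{cases}
D_t\tr+\tr\,\na\cdot u=0,\\
\tr\, D_tu-\Delta u+\na\big(P(\tr)+\frac12|B|^2\big)=B\cdot\na B,\\
D_tB+B\,\na\cdot u=B\cdot\na u,\qquad \na\cdot B=0,
\end{cases}
\qquad D_t=\p_t+u\cdot\na .
\end{equation}
The unknowns are the density $\tr$, the velocity $u$ and the magnetic field $B$. The pressure law $P$ is smooth and increasing, with $P'(1)=1$. We write
$$\rho=\tr-1,\qquad b=B-e_2,\qquad e_2=(0,1),\qquad \na^\perp=(\p_2,-\p_1).$$
Expressed in terms of $(\rho,u,b)$, system \eqref{mhd} is system (1.2) of \cite{WZ}.

\begin{theorem}\label{thm}
Let $s\ge3$ be an integer. There are $\epsilon_*,C>0$, depending only on $s$ and $P$, with the following property. If
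$$\na\cdot b_0=0,\qquad\int_{\T^2}b_0\,dx=0,\qquad \|\rho_0\|_{H^s}+\|u_0\|_{H^s}+\|b_0\|_{H^s}\le\epsilon\le\epsilon_*,$$
then \eqref{mhd} has a unique global solution with data $(\rho_0,u_0,b_0)$ such that $(\rho,u,b)\in C([0,\infty);H^s)$ and $\na u\in L^2(0,\infty;H^s)$. It is classical if $s\ge4$. For all $t\ge0$ and $k=1,\dots,s$,
\begin{align}
\|(\rho,u,b)(t)\|_{H^s}^2+\int_0^t\|\na u\|_{H^s}^2\,d\tau&\le C\epsilon^2,\label{r1}\\
(1+t)^k\|\p_2(\rho,u,b)(t)\|_{H^{s-k}}^2+\int_0^t(1+\tau)^k\|\na\p_2u\|_{H^{s-k}}^2\,d\tau&\le C\epsilon^2,\label{r2}\\
\int_0^t(1+\tau)^k\|\p_2^2(\rho,b)\|_{H^{s-1-k}}^2\,d\tau&\le C\epsilon^2,\label{r3}\\
(1+t)^k\|\p_1u_1(t)\|_{H^{s-k}}^2+\int_0^t(1+\tau)^k\|\na\p_1u_1\|_{H^{s-k}}^2\,d\tau&\le C\epsilon^2.\label{r4}
\end{align}
\end{theorem}

Theorem 1.1 of \cite{WZ} concerns $s\ge10$ and $k=1,2,3$. It has the smaller weights $(1+t)^{k-\sigma}$ with $0<\sigma<\frac12$, and in place of \eqref{r1} it gives the corresponding bound in $H^{s-1}$ and a bound for $(1+t)^{-\sigma}\|(\rho,u,b)\|_{H^s}^2$. Its estimate for $\p_2^2\na^\perp\cdot b$ in $H^{s-2-k}$ is contained in \eqref{r3}. Thus Theorem \ref{thm} implies every assertion of that theorem.

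We recall the related work. Small global solutions in the plane were constructed by Hu \cite{Hu} for a special class of data, and by Wu and Wu \cite{WW}. Tan and Wang \cite{TW} treated a three-dimensional slab. On $\T^3$, Wu and Zhai \cite{WZhai} assumed a Diophantine background field, while Li, Li, Wu and Xu \cite{LLWX} treated the field $e_3$ under a symmetry condition. The proof in \cite{WZ} couples fourteen energy functionals.

Two recent papers are closest to the present one. Zhu \cite{Zhu} obtained uniform bounds for small data in $H^3(\mathbb R^2)$ by means of seven functionals; that theorem gives no decay rates. Qiao, Sun, Wu and Xu \cite{QSWX} considered the heat-conducting system on $\T^2$ with data in $H^N$, $N\ge5$. They proved a uniform top-order bound and decay with weights of the form $(1+t)^{k-\sigma}$. Their argument uses energies with variable coefficients, separate dissipation estimates for the density, the magnetic field, the total pressure and the velocity, and a hierarchy of time-weighted estimates.

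The proof below consists of three differential inequalities, \eqref{dH}, \eqref{dI} and \eqref{dK}, for quadratic forms whose coefficients do not depend on the solution. Apart from standard Sobolev calculus, it quotes only local well-posedness.

\subsection{Good Unknowns and Construction of the Energy Functional}
The simplification has two sources.

\medskip\noindent{\bf Part 1: The unknowns.}
We replace $\rho$ and $b_2$ by the total pressure and the logarithm of $B_2/\tr$,
$$q=P(\tr)-P(1)+\tfrac12(|B|^2-1),\qquad \theta=\log(B_2/\tr).$$
To first order, $q=b_2+\rho$ and $\theta=b_2-\rho$. The symbol $\cO$ will stand for any smooth, possibly matrix-valued, function of $(\rho,b)$ that is defined near the origin and vanishes there. From \eqref{mhd} we get
$$D_tq=-\big(\tr P'(\tr)+|B|^2\big)\na\cdot u+B\cdot(B\cdot\na u),\qquad D_t\theta=B_2^{-1}B\cdot\na u_2 .$$
Also $B\cdot\na=B_2\p_2+b_1\p_1$, and $\na\cdot b=0$ says exactly that $\p_2b=\na^\perp b_1$. Hence
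\begin{equation}\label{new}
\begin{aligned}
\p_tu-\Delta u+\na q-\na^\perp b_1&=N_u,&\qquad D_tb_1-\p_2u_1&=N_b,\\
D_tq+2\p_1u_1+\p_2u_2&=N_q,& D_t\theta-\p_2u_2&=N_\theta,
\end{aligned}
\end{equation}
where
\begin{equation}\label{N}
\begin{aligned}
N_u&=-u\cdot\na u+(\tr^{-1}-1)(\Delta u-\na q)+(\tr^{-1}B_2-1)\na^\perp b_1+\tr^{-1}b_1\p_1b,\\
N_q&=\cO\,\p_1u_1+\cO\,\p_2u+b_1B\cdot\p_1u,\\
N_b&=b_2\p_2u_1-b_1\p_2u_2,\qquad\qquad N_\theta=B_2^{-1}b_1\p_1u_2 .
\end{aligned}
\end{equation}
Differentiating the definitions of $q$ and $\theta$ in $x_2$ gives
\begin{equation}\label{constraint}
\p_2\rho=\frac{\p_2q-B\cdot\na^\perp b_1}{P'(\tr)},\qquad
R:=\p_2\theta+\p_2q+2\p_1b_1=\cO\,\na(q,b_1).
\end{equation}

The force $\na q-\na^\perp b_1$ in \eqref{new} is an orthogonal sum, so a single cross term yields dissipation for both $q$ and $b_1$. The remaining unknown $\theta$ is not dissipated, but its source $N_\theta$ contains two dissipated factors. For this reason all the terms in \eqref{N} can be handled by product estimates alone.

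\medskip\noindent{\bf Part 2: The norms.}
Let $\delta\in(0,1)$ be a small constant, to be fixed in Section \ref{sec:proof}. For $\xi\in\mathbb Z^2$ put
$$\kappa=(1+\delta t)^{1/2},\qquad \langle\xi\rangle=\max(1,|\xi|),\qquad
\omega(\xi)=\big(\xi_1^{2s}+\kappa^{2s}\xi_2^{2s}\big)^{1/2}\ \ (\xi\ne0),\qquad\omega(0)=1 .$$
We normalize the measure on $\T^2$ to have mass one, and define the time-dependent Hilbert norms
$$\|f\|_X=\|\omega\hat f\|_{\ell^2},\qquad\|f\|_Y=\|\langle\xi\rangle^{-1}\omega\hat f\|_{\ell^2}.$$
The homogeneous version of $X$ is given by
$$(f,g)_\dX=(\na f,\na g)_Y=\int\p_1^sf\,\p_1^sg\,dx+\kappa^{2s}\int\p_2^sf\,\p_2^sg\,dx,$$
so that $\|f\|_X^2=|\hat f(0)|^2+\|f\|_\dX^2$. The energy and the dissipation are
$$\cE=\|(\rho,u,b)\|_X^2,\qquad\cD=\|\na u\|_X^2+\|q\|_\dX^2+\|b_1\|_\dX^2,$$
and we set
$$\cE_{total}(t)=\sup_{0\le\tau\le t}\cE(\tau)+\int_0^t\cD\,d\tau .$$
The space $X$ is an algebra uniformly in $t$, so the time weights play no role in the product estimates. A bound on $\cE_{total}$ contains \eqref{r1}--\eqref{r3} for all $k$ at once.

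\medskip
Several ingredients come from earlier work. The total pressure is a good unknown in \cite{DWZ,Zhu,LLWX,QSWX}, and the equation for $\theta$ is a component of the classical frozen-in law for $B/\tr$. Section \ref{sec:u1} is a version of the argument in \cite{WZ} for $u_1$ and $\Omega=B\cdot\na b_1-\p_1q$. Cross terms go back to Matsumura and Nishida \cite{MN} and Kawashima \cite{K}; see \cite{BFZ} for one of negative order in incompressible MHD. Time weights on derivatives along the field appear in \cite{PZZ,JJ}, and the parameter $\delta$ has the same purpose as the time shift in \cite{LLWX}. Our contribution is to combine the formulation \eqref{new}--\eqref{constraint} with the pair of norms $X$, $Y$.

Section \ref{sec:pre} contains two lemmas on these norms. Section \ref{sec:energy} estimates $\cE_{total}$, Section \ref{sec:u1} estimates $\p_1u_1$, and Section \ref{sec:proof} proves Theorem \ref{thm}. Until $\delta$ is fixed, the constants denoted by $C$ or implicit in $\lesssim$ depend only on $s$ and $P$, and not on $t$ or $\delta$.

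\section{Preliminaries}\label{sec:pre}

For $m\ge0$ we use the inner product $(f,g)_{H^m}=\sum_{|\alpha|\le m}\int\p^\alpha f\,\p^\alpha g\,dx$. In two dimensions $H^i\cdot H^j\subset L^2$ whenever $i,j\ge0$ are integers with $i+j\ge2$. Therefore, if $n\ge2$ and $|\alpha|+|\beta|\le m\le n$,
\begin{equation}\label{sob}
\|\p^\alpha f\,\p^\beta g\|_{L^2}\lesssim\|f\|_{H^n}\|g\|_{H^m},\qquad\|fg\|_{H^m}\lesssim\|f\|_{H^n}\|g\|_{H^m}.
\end{equation}
The definitions give at once
\begin{equation}\label{triv}
\|f\|_{H^s}\lesssim\|f\|_X,\qquad\|f\|_{H^{s-1}}\lesssim\|f\|_Y\le\|f\|_X,\qquad|(f,g)_\dX|\le\|f\|_Y\|\na g\|_X .
\end{equation}

\begin{lemma}\label{lem:norm}
For integers $1\le j\le k\le s$,
\begin{gather}
\kappa^k\|\p_2^jf\|_{H^{s-k}}\lesssim\|f\|_\dX,\qquad\kappa^k\|\p_2^jf\|_{H^{s-1-k}}\lesssim\|f\|_Y,\label{decay}\\
\|fg\|_X\lesssim\|f\|_X\|g\|_X,\qquad\|fg\|_Y\lesssim\|f\|_X\|g\|_Y,\label{prod}\\
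0\le\p_t\omega^2\le2s\delta\,\xi_2^2\langle\xi\rangle^{-2}\omega^2.\label{dt}
\end{gather}
If $\Psi$ is smooth on a closed ball centered at $0$, $\Psi(0)=0$, and $f$ takes its values in that ball, then $\|\Psi(f)\|_X\le C_\Psi\|f\|_X$.
\end{lemma}

\begin{proof}
Uniformly in $\kappa\ge1$, the weight $\omega$ is comparable to $(1+|\xi_1|+\kappa|\xi_2|)^s$. Since $\xi_2$ is an integer, $\kappa^k|\xi_2|^j\langle\xi\rangle^{s-k}\le(\kappa|\xi_2|)^k\langle\xi\rangle^{s-k}\lesssim\omega(\xi)$. This gives \eqref{decay}.

For $\xi=\eta+\zeta$ we have $\langle\zeta\rangle\le2\langle\xi\rangle\langle\eta\rangle$, and so
$$\omega(\xi)\lesssim\omega(\eta)+\omega(\zeta),\qquad\frac{\omega(\xi)}{\langle\xi\rangle}\lesssim\omega(\eta)+\langle\eta\rangle\frac{\omega(\zeta)}{\langle\zeta\rangle}.$$
Young's convolution inequality now yields \eqref{prod}, because for $s\ge3$
$$\|\hat g\|_{\ell^1}\lesssim\|g\|_{H^2}\lesssim\|g\|_Y,\qquad\|\langle\cdot\rangle\hat f\|_{\ell^1}\lesssim\|f\|_{H^3}\lesssim\|f\|_X .$$

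Inequality \eqref{dt} follows from $\p_t\omega^2=s\delta\,\xi_2^2(\kappa\xi_2)^{2s-2}$ and $(\kappa\xi_2)^{2s-2}|\xi|^2\le2\omega^2$.

Finally, the one-dimensional Moser inequality gives $\|\p_i^s\Psi(f)\|_{L^2(\T)}\le C_\Psi\|\p_i^sf\|_{L^2(\T)}$ on each circle in the direction $x_i$, for $i=1,2$. Square this and integrate in the other variable. The mean of $\Psi(f)$ is bounded by $C_\Psi\|f\|_{L^2}$, and the last assertion follows.
\end{proof}

The second lemma treats the transport terms.

\begin{lemma}\label{lem:tr}
For a vector field $u$ set $h=\|\p_1u_1\|_{H^{s-1}}+\kappa^{1-s}\|\na u\|_X$. Then
$$|(u\cdot\na f,f)_\dX|\lesssim h\,\|f\|_X^2+\|\na u\|_X\|\p_2f\|_Y\|f\|_X .$$
\end{lemma}

\begin{proof}
For $i=1,2$, the Leibniz rule gives
$$\int\p_i^s(u\cdot\na f)\,\p_i^sf\,dx=-\frac12\int(\na\cdot u)|\p_i^sf|^2dx+\sum_{j=1}^s\binom sjT_{ij},\qquad T_{ij}=\int(\p_i^ju\cdot\na\p_i^{s-j}f)\,\p_i^sf\,dx .$$
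Since $\sum_{\xi_2\ne0}\xi_2^{-2}|\xi|^{-2}<\infty$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{inf}
\|\p_2^ju\|_{L^\infty}\lesssim\|\na\p_2^su\|_{L^2}\le\kappa^{-s}\|\na u\|_X,\qquad1\le j\le s-1 .
\end{equation}
In particular $\|\na\cdot u\|_{L^\infty}\lesssim h$, which takes care of the terms containing $\na\cdot u$. By \eqref{sob} with $m=n=s-1$,
$$|T_{1j}|\lesssim\big(\|\p_1u_1\|_{H^{s-1}}\|\p_1f\|_{H^{s-1}}+\|\p_1u_2\|_{H^{s-1}}\|\p_2f\|_{H^{s-1}}\big)\|f\|_X ,$$
and by \eqref{triv} this has the required form. For $j<s$, we use \eqref{inf} and \eqref{decay} with $k=s-1$ to get
$$\kappa^{2s}|T_{2j}|\le\kappa^s\|\p_2^ju\|_{L^\infty}\,\|\p_2^{s-j}f\|_{H^1}\,\kappa^s\|\p_2^sf\|_{L^2}\lesssim\kappa^{1-s}\|\na u\|_X\|f\|_X^2 .$$
For $j=s$ we pair $H^1$ with $H^{-1}$. By \eqref{sob}, and \eqref{decay} with $k=s$,
$$\kappa^{2s}|T_{2s}|\lesssim\kappa^s\|\p_2^su\|_{H^1}\,\|\na f\|_{H^2}\,\kappa^s\|\p_2^{s-1}(\p_2f)\|_{H^{-1}}\lesssim\|\na u\|_X\|f\|_X\|\p_2f\|_Y .\qedhere$$
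\end{proof}

\section{Upper bound for the energy and the dissipation}\label{sec:energy}

In this section and the next, $(\rho,u,b)\in C([0,T];H^s)$ is a solution with $u\in L^2(0,T;H^{s+1})$. Its data are as in Theorem \ref{thm}, and we assume that
\begin{equation}\label{ansatz}
\epsilon\le\delta,\qquad\cE_{total}(T)\le\delta^2 .
\end{equation}
For small $\delta$, the values of $(\rho,b)$ then lie in a fixed ball on which all the coefficients above are smooth. We compute as if the solution were smooth. As usual, Friedrichs' commutator lemma justifies the top-order integrations by parts in the transport terms.

\begin{proposition}\label{prop:E}
Assume \eqref{ansatz} with $\delta$ sufficiently small, and let $h$ be as in Lemma \ref{lem:tr}. Then
$$\cE_{total}(T)\lesssim\epsilon^2+\int_0^Th\,\cE\,dt .$$
\end{proposition}

\begin{proof}
{\bf Step 1: The nonlinear terms.}
The means of $\rho$, $\tr u$ and $b$ are conserved, the last one because $\p_tb=\na^\perp(u_1B_2-u_2B_1)$. Thus $b$ has mean zero and $\|b_1\|_X=\|b_1\|_\dX$. Lemma \ref{lem:norm} gives
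$$\|\cO\|_X+\|(q,\theta)\|_X\lesssim\cE^{1/2}\le\delta .$$
By the definition of $\cD$,
$$\|\na u\|_X+\|b_1\|_X+\|(\na u,\Delta u,\na q,\na b_1)\|_Y\lesssim\cD^{1/2}.$$
We apply \eqref{prod} to each term in \eqref{N} and \eqref{constraint}. For the last term of $N_u$ this reads $\|\tr^{-1}b_1\p_1b\|_Y\lesssim\|b_1\|_X\|\p_1b\|_Y\lesssim\delta\cD^{1/2}$, and $N_q$, $N_b$ are of the form $\cO\,\na u$. We obtain
\begin{equation}\label{Nest}
\|(N_u,R)\|_Y+\|(N_q,N_b)\|_X\lesssim\delta\,\cD^{1/2},\qquad\|N_\theta\|_X\lesssim\cD .
\end{equation}
Using \eqref{constraint} and $\p_2b=\na^\perp b_1$, we also find
\begin{equation}\label{vert}
\|\p_2(\rho,u,b,q,\theta)\|_Y\lesssim\cD^{1/2}.
\end{equation}
Since $\|u\cdot\na(q,b_1)\|_Y\lesssim\|u\|_X\|\na(q,b_1)\|_Y$, the equations \eqref{new} give
\begin{equation}\label{time}
\|\p_t(q,b_1)\|_Y\lesssim\|\na u\|_X+\delta\,\cD^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 2: The energy inequality.}
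Let
$$\cH=\tfrac12\|u\|_\dX^2+\tfrac12\|b_1\|_\dX^2+\tfrac14\|q\|_\dX^2+\tfrac14\|\theta\|_\dX^2 .$$
We differentiate $\cH$ using \eqref{new}. The linear coupling terms that contain $u_1$ cancel. Those that contain $u_2$ add up to
$$-(u_2,\p_2q+\p_1b_1)_\dX-\tfrac12(q,\p_2u_2)_\dX+\tfrac12(\theta,\p_2u_2)_\dX=-\tfrac12(R,u_2)_\dX .$$
By \eqref{dt}, the time derivative of the weight contributes at most $C\delta\|\p_2(u,b_1,q,\theta)\|_Y^2$, which is at most $C\delta\cD$ by \eqref{vert}. Hence
\begin{align*}
\cH'+\|\na u\|_X^2\le{}&C\delta\cD-\tfrac12(R,u_2)_\dX+(N_u,u)_\dX+(N_b-u\cdot\na b_1,b_1)_\dX\\
&+\tfrac12(N_q-u\cdot\na q,q)_\dX+\tfrac12(N_\theta-u\cdot\na\theta,\theta)_\dX .
\end{align*}
The terms with $R$ and $N_u$ are bounded by $C\delta\cD$, by \eqref{Nest} and the last inequality in \eqref{triv}. So are the terms with $N_b$, $N_q$ and $N_\theta$, because $\|(b_1,q)\|_\dX\le\cD^{1/2}$ and $\|\theta\|_\dX\lesssim\delta$. By Lemma \ref{lem:tr} and \eqref{vert}, the three transport terms are bounded by $Ch\cE+C\delta\cD$. Therefore
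\begin{equation}\label{dH}
\cH'+\|\na u\|_X^2\le C\delta\cD+Ch\cE .
\end{equation}

\medskip\noindent{\bf Step 3: The dissipation of $q$ and $b_1$.}
Set $F=\na q-\na^\perp b_1$ and $\cI=(u,F)_Y$. By orthogonality, and because $F$ has mean zero,
$$\|F\|_Y^2=\|q\|_\dX^2+\|b_1\|_\dX^2,\qquad|\cI|\le\|u\|_\dX\|F\|_Y\le2\cH .$$
By \eqref{dt}, the weight contributes at most $2s\delta\|\p_2u\|_Y\|F\|_Y\le C\delta\cD$ to $\cI'$. Thus the equation for $u$ and an integration by parts give
$$\cI'+\|F\|_Y^2\le C\delta\cD+(\Delta u+N_u,F)_Y-(\na\cdot u,\p_tq)_Y+(\na^\perp\cdot u,\p_tb_1)_Y .$$
We use $\|\Delta u\|_Y=\|\na u\|_X$, \eqref{Nest} and \eqref{time} to conclude that
\begin{equation}\label{dI}
\cI'+\tfrac12\|F\|_Y^2\le C_1\|\na u\|_X^2+C\delta\cD
\end{equation}
for some constant $C_1\ge2$.

\medskip\noindent{\bf Step 4: Conclusion.}
Let $\gamma=1/(2C_1)$, so that $\frac12\cH\le\cH+\gamma\cI\le\frac32\cH$. For small $\delta$, \eqref{dH} and \eqref{dI} yield
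\begin{equation}\label{lyap}
(\cH+\gamma\cI)'+\tfrac\gamma4\cD\le Ch\cE .
\end{equation}
We have $\cH(0)\lesssim\cE(0)\lesssim\epsilon^2$, and it remains to bound $\cE$ in terms of $\cH$. By the chain rule,
$$\na\rho=\tfrac12\na(q-\theta)+\cO\,\na(\rho,b),\qquad\na b_2=\tfrac12\na(q+\theta)+\cO\,\na(\rho,b).$$
Taking $Y$ norms, we get $\|(\rho,u,b)\|_\dX\lesssim\cH^{1/2}+\delta\cE^{1/2}$. The conservation laws of Step 1 give $\hat b(0)=0$, $|\hat\rho(0)|\le\epsilon$ and
$$|\hat u(0)|\le\Big|\int(1+\rho_0)u_0\,dx\Big|+\Big|\int\rho u\,dx\Big|\lesssim\epsilon+\delta\cE^{1/2}.$$
Hence $\cE\lesssim\cH+\epsilon^2$ for small $\delta$. Integrating \eqref{lyap} finishes the proof.
\end{proof}

\section{Dissipative structure of $\p_1u_1$}\label{sec:u1}

The pair $(u_1,q)$ solves a viscous acoustic system in the variable $x_1$, with sources whose decay is controlled by $\cE$ and $\cD$. This gives both \eqref{r4} and the integrability of $h$.

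\begin{proposition}\label{prop:u1}
Assume \eqref{ansatz} with $\delta$ sufficiently small. Then, for $k=1,\dots,s$ and $t\le T$,
$$\kappa^{2k}\|\p_1u_1(t)\|_{H^{s-k}}^2+\int_0^t\kappa^{2k}\|\na\p_1u_1\|_{H^{s-k}}^2\,d\tau\lesssim\epsilon^2+\int_0^t\cD\,d\tau .$$
\end{proposition}

\begin{proof}
Let $m=s-k$. In this proof $\|\cdot\|$ and $(\cdot,\cdot)$ without subscripts refer to $H^m$. Put
$$\cG=\|\na\p_1u_1\|^2+\|\p_1q\|^2,\qquad r=\delta\,\cG^{1/2}+\kappa^{-k}\cD^{1/2}.$$
By \eqref{new}, \eqref{N} and $\p_1b_1=-\p_2b_2$,
$$\p_tu_1-\Delta u_1+\p_1q=S_1,\qquad\p_tq+u\cdot\na q+2\p_1u_1=S_2,$$
where
\begin{align*}
S_1&=(1+\cO)\,\p_2b_1-u\cdot\na u_1+\cO\,(\Delta u_1-\p_1q)-\tr^{-1}b_1\p_2b_2,\\
S_2&=-\p_2u_2+\cO\,\p_1u_1+\cO\,\p_2u+b_1B\cdot\p_1u .
\end{align*}

\medskip\noindent{\bf Step 1: The sources.}
From \eqref{decay}, Poincar\'e's inequality and $\na^\perp b_1=\p_2b$ we get
$$\|\p_2(q,b_1)\|+\|\p_2u\|_{H^{m+1}}\lesssim\kappa^{-k}\cD^{1/2},\qquad\|b_1\|_{H^{m+1}}\lesssim\|\p_2b\|\lesssim\kappa^{-k}\delta .$$
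In particular, $\delta\|\na u_1\|_{H^{m+1}}+\delta\|\na q\|\lesssim r$. Recall also that
$$\|(u,\cO)\|_{H^s}\lesssim\delta,\qquad\|(b_1,\na u)\|_{H^s}\lesssim\cD^{1/2}.$$
Since $m+1\le s$, the product estimate \eqref{sob} with $n=s$ gives
\begin{equation}\label{S}
\|S_1\|+\|S_2\|_{H^{m+1}}+\|u\cdot\na q\|+\|\p_2^2u_1\|\lesssim r .
\end{equation}
For $|\alpha|\le m$, the difference $\p^\alpha\p_1(u\cdot\na q)-u\cdot\na\p^\alpha\p_1q$ is a sum of terms $\p^\beta\p_iu\cdot\p^{\beta'}\na q$ with $|\beta|+|\beta'|\le m$. We apply \eqref{sob} with $n=s-1$ to these terms and integrate the remaining term by parts. The result is
\begin{equation}\label{S2}
|(\p_1(u\cdot\na q),\p_1q)|\lesssim\|u\|_{H^s}\|\na q\|\,\|\p_1q\|\lesssim r\,\cG^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 2: The damping.}
Define
$$\cK=\|\p_1u_1\|^2+\tfrac12\|\p_1q\|^2+\tfrac12(u_1,\p_1q).$$
Poincar\'e's inequality in $x_1$ gives $|(u_1,\p_1q)|\le\|\p_1u_1\|\,\|\p_1q\|$ and $\|\p_1u_1\|\le\|\p_1^2u_1\|$. Hence $\frac14\|\p_1u_1\|^2\le\cK\le2\cG$. The two equations yield
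\begin{align*}
\cK'={}&-2\|\na\p_1u_1\|^2-\tfrac12\|\p_1q\|^2+\|\p_1u_1\|^2+\tfrac12(\p_1^2u_1,\p_1q)\\
&-2(S_1,\p_1^2u_1)+\big(\p_1(S_2-u\cdot\na q),\p_1q\big)+\tfrac12(S_1+\p_2^2u_1,\p_1q)-\tfrac12(S_2-u\cdot\na q,\p_1u_1).
\end{align*}
The first line is at most $-\frac14\cG$. By \eqref{S} and \eqref{S2}, the second is at most $Cr\cG^{1/2}$. Since $(\kappa^{2k})'\le s\delta\kappa^{2k}$ and $\cK\le2\cG$, it follows that
\begin{equation}\label{dK}
(\kappa^{2k}\cK)'+\tfrac14\kappa^{2k}\cG\le C\delta\,\kappa^{2k}\cG+C\kappa^k\cG^{1/2}\cD^{1/2}.
\end{equation}
For small $\delta$ the right-hand side is at most $\frac18\kappa^{2k}\cG+C\cD$. As $\cK(0)\lesssim\epsilon^2$, integration in time proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We use the classical local theory for hyperbolic--parabolic systems \cite[Chapter II]{K}, which applies equally on the torus. Let $s\ge3$ be an integer, and let the data be in $H^s$ with $\na\cdot b_0=0$ and $|\rho_0|\le\frac12$. Then \eqref{mhd} has a unique solution with $(\rho,u,b)\in C([0,T];H^s)$ and $u\in L^2(0,T;H^{s+1})$, where $T>0$ depends only on a bound for the $H^s$ norm of the data. For $s\ge4$ this solution is classical by Sobolev embedding. The function $\cE_{total}$ is continuous on the maximal interval of existence.

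Suppose that \eqref{ansatz} holds. By Poincar\'e's inequality and $s\ge3$,
$$\kappa^2h\lesssim\kappa^2\|\na\p_1u_1\|_{H^{s-2}}+\cD^{1/2}.$$
Proposition \ref{prop:u1} with $k=2$ therefore gives $\int_0^T\kappa^4h^2\,dt\lesssim\delta^2$. Since $\int_0^\infty\kappa^{-4}dt=\delta^{-1}$, we get $\int_0^Th\,dt\lesssim\delta^{1/2}$. By Proposition \ref{prop:E} there is a constant $C^*$, independent of $\delta$ and $T$, such that
$$\cE_{total}(T)\le C^*\epsilon^2+C^*\delta^{1/2}\cE_{total}(T).$$

Now fix $\delta$ so small that both propositions hold and $C^*\delta^{1/2}\le\frac12$. Then choose $\epsilon_*\le\delta$ so small that $4C^*\epsilon_*^2\le\delta^2$ and that $\cE(0)<\delta^2$ for all admissible data. With these choices, $\cE_{total}(T)\le\delta^2$ implies
\begin{equation}\label{final}
\cE_{total}(T)\le2C^*\epsilon^2\le\tfrac12\delta^2 .
\end{equation}
By continuity, \eqref{final} holds on the whole interval of existence. In particular the $H^s$ norm stays small, so the solution is global.

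It remains to read off the estimates. Since $\delta$ is fixed, $\kappa^2$ is comparable to $1+t$. The bound \eqref{r1} follows from \eqref{final} and \eqref{triv}. By \eqref{decay} and \eqref{vert}, for $k=1,\dots,s$,
\begin{gather*}
\kappa^{2k}\|\p_2(\rho,u,b)\|_{H^{s-k}}^2\lesssim\cE,\qquad\kappa^{2k}\|\na\p_2u\|_{H^{s-k}}^2\lesssim\cD,\\
\kappa^{2k}\|\p_2^2(\rho,b)\|_{H^{s-1-k}}^2\lesssim\|\p_2(\rho,b)\|_Y^2\lesssim\cD .
\end{gather*}
Together with \eqref{final}, these give \eqref{r2} and \eqref{r3}. Finally, \eqref{r4} follows from Proposition \ref{prop:u1} and \eqref{final}. \qed

\end{document}
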